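# An Analysis of the Convergence of the TRiSK Scheme for the Shallow Water Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The TRiSK discretization of the rotating shallow water equations on Voronoi meshes produces spurious forces under uniform flow. We determine their effect on convergence. For the linearized equations, we prove first order convergence on all uniformly acute, quasi-uniform meshes. For the nonlinear equations, we prove that convergence requires an explicit tensor $M$, attached to each cell, to tend to the identity. With grid-scale diffusion of potential vorticity, this condition is also sufficient for mean square convergence of solutions that remain bounded and sufficiently subcritical. On periodic meshes that violate the condition, we construct discrete solutions whose averages converge to the solution of a different system, with an anisotropic quartic term in its energy. Finally, on meshes that satisfy the condition exactly, the energy-conserving scheme can be unstable about arbitrarily slow uniform flows, with a growth rate inversely proportional to the mesh size.

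## 1. Introduction

The TRiSK scheme of Thuburn, Ringler, Skamarock, and Klemp [1, 2] extends the staggered C-grid to Voronoi meshes. It conserves mass, has steady geostrophic modes, and transports potential vorticity compatibly with mass. It conserves either energy or potential enstrophy, depending on the choice of one flux. For these reasons it was adopted as the horizontal discretization of the MPAS atmosphere and ocean models [3, 4].

These properties come at the expense of consistency. On an irregular mesh, the reconstructed tangential velocity has an O(1) error even for uniform flow [5]. Peixoto [6] showed that the kinetic energy and the divergence of the mass flux are also inconsistent. He gave computations in which the maximum error does not decrease under refinement, and he proposed a consistent modification that gives up some of the mimetic properties. Instabilities at small fluid depth were analyzed on regular meshes in [7] and computed on spherical meshes in [8]. Truncation errors do not decide convergence, since inconsistent schemes on irregular meshes often converge [9]. We know of no earlier proof of either convergence or divergence for the nonlinear scheme on irregular meshes.

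In this paper, we decide the question for the semidiscrete scheme on a flat torus. Let $\varepsilon$ be the mesh size. Under a uniform flow $V$, the tangential velocity and the kinetic energy computed by the scheme have the form
$$
V\cdot\tau+\operatorname{grad}\,\mathrm O(\varepsilon),\qquad\qquad \tfrac12V\cdot MV\quad\text{with}\quad M=I+\operatorname{div}\,\mathrm O(\varepsilon).
$$
Both errors are of size O(1), oscillate on the scale of the mesh, and have small local averages. The first is balanced by an O($\varepsilon$) change of the depth and is harmless. The second can only be balanced by an O(1) oscillation of the depth, which then changes the mean mass flux.

Several of our techniques have precedents. Cancellation in an oscillating residual is the mechanism behind supraconvergence [9] and the ghost force estimates of [10]. A condition of the same type as $M\to I$ was found by Gladbach, Kopfer, and Maas [11] to govern the convergence of discrete optimal transport, and the corresponding periodic cell problem is studied in [12]. Our stability estimate is a relative energy estimate in the sense of Dafermos [13]. The use of a high order approximate solution to obtain pointwise control goes back to Strang [14].

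In Section 2, we describe the scheme. In Section 3, we prove convergence for the linearized equations (Theorem 3.1) and give lower and upper bounds for the nonlinear error in terms of $M-I$ (Theorems 3.2 and 3.3). In Section 4, we identify the limit equations on periodic meshes (Theorem 4.1) and prove the instability (Theorem 4.2). Both failures occur on arbitrarily small perturbations of the regular hexagonal mesh. The limits of the analysis are stated in Remark 4.2.

## 2. The TRiSK Approximation

### 2.1. Continuum Model

Let $\Omega$ be a flat two-dimensional torus, and let $g>0$ and $f\in\mathbb R$ be constants. We write $a^\perp$ for the rotation of $a$ by $\pi/2$, and $a\times b=a^\perp\cdot b$. The depth $H$ and the velocity $U$ satisfy
$$
\partial_tH+\nabla\cdot(HU)=0,\qquad \partial_tU+PHU^\perp+\nabla\big(\tfrac12|U|^2+gH\big)=0, \tag{2.1}
$$
where $P=(f+\nabla\times U)/H$ is the potential vorticity. It follows that $\partial_tP+U\cdot\nabla P=0$. We consider smooth solutions on $[0,T]\times\Omega$ with $H>0$.

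### 2.2. Meshes and Difference Operators

Fix $\theta>0$. A *mesh* is a triangulation of $\Omega$ whose sides have lengths in $[\theta\varepsilon,\varepsilon/\theta]$ and whose angles are at most $\pi/2-\theta$, together with its Voronoi dual. We use the following notation.

- The Voronoi cell $i$ has generator $x_i$ and area $A_i$.
- The triangle $v$ has circumcenter $x_v$, circumradius $\rho_v$, and area $A_v$. It meets cell $i$ in a kite of area $A_{iv}$.
- The index $e$ labels a side and the Voronoi edge that crosses it. We orient them so that $x_{i^+}-x_{i^-}=d_en_e$ and $x_{v^+}-x_{v^-}=l_e\tau_e$, where $|n_e|=1$ and $\tau_e=n_e^\perp$.
- The midpoint of the side is $x_e$, and the midpoint of the Voronoi edge is $\bar x_e$.

The lengths $d_e,l_e$ are comparable to $\varepsilon$, the areas are comparable to $\varepsilon^2$, and $\sum_{e\in i}l_ed_e=4A_i$.

Inner products of functions on cells, edges, and triangles carry the weights $A_i$, $l_ed_e$, and $A_v$, respectively. We define
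$$
(\operatorname{grad}\phi)_e=\frac{\phi_{i^+}-\phi_{i^-}}{d_e},\qquad
(\operatorname{div}F)_i=\frac1{A_i}\sum_{e\in i}\pm l_eF_e,\qquad
(\operatorname{curl}u)_v=\frac1{A_v}\sum_{e\in v}\pm d_eu_e,
$$
with the plus sign when $i=i^-$ or $v=v^+$. For $\phi$ on cells and $\xi$ on triangles, we also set
$$
\hat\phi_e=\frac{\phi_{i^+}+\phi_{i^-}}2,\quad \hat\xi_e=\frac{\xi_{v^+}+\xi_{v^-}}2,\quad [\xi]_e=\xi_{v^+}-\xi_{v^-},\quad (\mathsf A\phi)_v=\frac1{A_v}\sum_iA_{iv}\phi_i .
$$
Then $\operatorname{curl}\operatorname{grad}=0$, and
$$
\langle\operatorname{div}F,\phi\rangle=-\langle F,\operatorname{grad}\phi\rangle,\qquad \langle\operatorname{curl}u,\xi\rangle=\sum_ed_eu_e[\xi]_e. \tag{2.2}
$$

### 2.3. Tangential Velocity

Number the corners of cell $i$ counterclockwise as $v_1,\dots,v_m$, with cyclic indices, and let $e_k$ join $v_k$ to $v_{k+1}$. Let $R_k=A_{iv_k}/A_i$, and let $\varphi_k=\pm l_{e_k}F_{e_k}$ be the outward flux of an edge function $F$. The TRiSK weights are
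$$
\omega_{kk}=0,\qquad \omega_{kj}=R_{j+1}+\dots+R_k-\tfrac12\quad(j\ne k),
$$
and the tangential component of $F$ is reconstructed by
$$
\gamma_{i,e_k}=\sum_j\omega_{kj}\varphi_j,\qquad (WF)_e=\frac{\gamma_{i^-,e}-\gamma_{i^+,e}}{d_e}. \tag{2.3}
$$
The weights were designed in [1] to have the following two properties.

**Lemma 2.1.** *The operator $W$ is skew-adjoint, and $\operatorname{curl}WF=-\mathsf A\operatorname{div}F$.*

*Proof.* Since $\sum_kR_k=1$, we have $\omega_{kj}=-\omega_{jk}$. The first claim follows because $\langle G,WF\rangle=\sum_i\sum_{k,j}\omega_{kj}\varphi_k(G)\varphi_j(F)$. The definition of the weights also gives
$$
\gamma_{i,e_k}-\gamma_{i,e_{k-1}}=A_{iv_k}(\operatorname{div}F)_i-\tfrac12(\varphi_{k-1}+\varphi_k).
$$
We sum this identity over the three cells with corner $v$. The left side sums to $-A_v(\operatorname{curl}WF)_v$, and the fluxes $\varphi$ cancel in pairs. ∎

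### 2.4. The Scheme

The unknowns are the depth $h$ on cells and the normal velocity $u$ on edges. Define
$$
F=\hat hu,\qquad K_i(u)=\frac1{4A_i}\sum_{e\in i}l_ed_eu_e^2,\qquad B=K(u)+gh,\qquad q=\frac{f+\operatorname{curl}u}{\mathsf Ah}.
$$
The scheme is
$$
\dot h+\operatorname{div}F=0,\qquad \dot u+\operatorname{grad}B=Q, \tag{2.4}
$$
where $Q$ is one of the two fluxes
$$
Q^{\rm en}=\tfrac12\big(\hat q\,WF+W(\hat qF)\big)-\nu[q],\qquad Q^{\rm ens}=\hat q\,WF-\nu[q].
$$
For $\nu=0$, these are the energy-conserving and enstrophy-conserving schemes of [2]. A fixed $\nu>0$ adds diffusion of potential vorticity with a coefficient of order $\varepsilon$.

Let $w=(h,u)$. The discrete energy and its gradient are
$$
E(w)=\tfrac12\langle\hat hu,u\rangle+\tfrac g2\langle h,h\rangle,\qquad E'(w)=(B,F).
$$
The operator $\mathcal D(B,F)=(\operatorname{div}F,\operatorname{grad}B)$ is skew-adjoint by (2.2), and (2.4) reads
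$$
\dot w+\mathcal DE'(w)=(0,Q). \tag{2.5}
$$

### 2.5. Discrete Norms

We write $\|\cdot\|_p$ for the $\ell^p$ norms with the above weights, and $\|\cdot\|=\|\cdot\|_2$. The operators $W$, $\mathsf A$, $[\,\cdot\,]$, $\varepsilon\operatorname{grad}$, and $\varepsilon\operatorname{curl}$ are bounded in all of these norms, uniformly in $\varepsilon$. Since $\sum_{e\in i}l_ed_e=4A_i$, every cell function satisfies
$$
\|\hat\phi\|^2\le2\|\phi\|^2. \tag{2.6}
$$

A smooth solution is sampled by $H_i=H(x_i)$, $U_e=U(x_e)\cdot n_e$, and $P_v=P(x_v)$. By the midpoint rule, $(\operatorname{curl}U)_v=\nabla\times U(x_v)+\mathrm O(\varepsilon)$. The error of a discrete solution is
$$
\mathcal E_p=\sup_{0\le t\le T}\big(\|h-H\|_p+\|u-U\|_p\big).
$$
We call a discrete solution *bounded* if, for constants $h_*,\Gamma>0$ independent of $\varepsilon$,
$$
h_*\le h_i\le\Gamma,\qquad |u_e|\le\Gamma\qquad\text{on }[0,T]. \tag{2.7}
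$$
Constants $C$ and $c$ may depend on $\Omega,\theta,g,f,\nu,T,h_*,\Gamma$, and the smooth functions involved, but not on $\varepsilon$. Terms written O($\varepsilon^k$) are bounded in the maximum norm.

## 3. Convergence of the TRiSK Solution

### 3.1. Form of the Residual

We first apply the scheme to a uniform flow. For each cell, let
$$
c_i=\sum_kR_kx_{v_k}-x_i=\mathrm O(\varepsilon),\qquad M_i=\frac1{2A_i}\sum_{e\in i}l_ed_e\,n_e\otimes n_e .
$$
The matrix $M_i$ is symmetric, positive definite, and has trace 2.

**Lemma 3.1.** *Let $V\in\mathbb R^2$ and $F_e=V\cdot n_e$. Then*
$$
\gamma_{i,e}=V\times(x_i+c_i-\bar x_e),\qquad WF=V\cdot\tau-\operatorname{grad}(V\times c),\qquad K_i(F)=\tfrac12V\cdot M_iV. \tag{3.1}
$$
*Moreover,*
$$
M-I=\operatorname{div}\sigma,\qquad \sigma_e=n_e\otimes(x_e-\bar x_e)=-\frac{[\rho^2]_e}{2l_e}\,n_e\otimes\tau_e=\mathrm O(\varepsilon). \tag{3.2}
$$

*Proof.* We have $\varphi_j=\Psi_{j+1}-\Psi_j$ with $\Psi_j=V\times x_{v_j}$. The coefficient of $\Psi_j$ in $\gamma_{i,e_k}$ is $\omega_{k,j-1}-\omega_{kj}$. It equals $R_j-\frac12$ for $j=k,k+1$, and $R_j$ otherwise. This gives the first formula in (3.1). The second follows from (2.3) and $V\times n_e=-V\cdot\tau_e$, and the third is the definition of $M_i$.

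Let $n$ be the outward normal of cell $i$. Since $x_e-x_i=d_en/2$, we have $\sum_el_e\,n\otimes(x_e-x_i)=A_iM_i$. The divergence theorem gives $\sum_el_e\,n\otimes(\bar x_e-x_i)=A_iI$. Subtracting proves $M-I=\operatorname{div}\sigma$.

Finally, let $s_\pm=|x_{v^\pm}-x_e|$. Then $s_++s_-=l_e$, $s_\pm^2=\rho_{v^\pm}^2-d_e^2/4$, and $\bar x_e-x_e=\frac12(s_+-s_-)\tau_e$. These relations give the second expression for $\sigma$. ∎

If $V$ is a smooth field and $F_e=V(x_e)\cdot n_e+\mathrm O(\varepsilon)$, then freezing $V$ at $x_e$ gives
$$
WF=V\cdot\tau-\operatorname{grad}(V\times c)+\mathrm O(\varepsilon). \tag{3.3}
$$

**Remark 3.1.** By (3.2), $M\equiv I$ when all triangles have the same circumradius. This property is easily destroyed. In the equilateral triangulation with unit sides, move a generator $x_0$ directly away from its neighbor $x_1$ by a small distance $b>0$. The two triangles containing both points then have $\rho^2=(1+b+b^2)/3$, while the other four triangles at $x_1$ have $\rho^2=1/3$. Formula (3.2) shows that $A_1(M_1-I)$ has eigenvalues $\pm\sqrt3(b+b^2)/12$. Repeating this perturbation periodically gives meshes on which $\|M-I\|$ is a positive constant independent of $\varepsilon$.

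### 3.2. The Linearized Equations

The linearization of (2.4) about rest at depth $H_0$ is
$$
\dot\eta+H_0\operatorname{div}u=0,\qquad \dot u+g\operatorname{grad}\eta=fWu, \tag{3.4}
$$
where we take $\nu=0$.

**Theorem 3.1.** *Let $(Z,U)$ be a smooth solution of $\partial_tZ+H_0\nabla\cdot U=0$, $\partial_tU+fU^\perp+g\nabla Z=0$. The solution of (3.4) with sampled initial data satisfies*
$$
\sup_{0\le t\le T}\big(\|\eta-Z\|+\|u-U\|\big)\le C\varepsilon .
$$

*Proof.* Let
$$
\bar u_e=U(\bar x_e)\cdot n_e,\qquad \bar\eta_i=Z(x_i)-\frac fg\,U(x_i)\times c_i.
$$
These functions and their time derivatives differ from the samples by O($\varepsilon$). The midpoint rule gives $\operatorname{div}\bar u=\nabla\cdot U+\mathrm O(\varepsilon)$. By (3.3), the last term of $\bar\eta$ cancels the O(1) error in $fW\bar u$. Hence $(\bar\eta,\bar u)$ satisfies (3.4) with a residual O($\varepsilon$). The flow of (3.4) preserves $g\|\eta\|^2+H_0\|u\|^2$, so the result follows from Duhamel's formula. ∎

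### 3.3. A Lower Bound for the Nonlinear Error

Let $(H,U)$ solve (2.1), and fix $\chi\in C_c^\infty(0,T)$. The time average of the spurious kinetic energy is
$$
\kappa_i=\frac12\int_0^T\chi(t)\,U(t,x_i)\cdot(M_i-I)\,U(t,x_i)\,dt .
$$

**Theorem 3.2.** *Let $p\in\{2,\infty\}$. For either flux, any $\nu\ge0$, and any initial data, every bounded solution of (2.4) satisfies*
$$
\|\kappa\|_p^2\le C(\mathcal E_p+\varepsilon).
$$
*The boundedness hypothesis can be omitted if $p=\infty$ or if $q\equiv0$.*

*Proof.* Let $\tilde B=\int\chi B\,dt$. By (2.4),
$$
\operatorname{grad}\tilde B=\int(\chi'u+\chi Q)\,dt.
$$
The bounds (2.7) give $\|Q\|_p\le C\|q\|_p\le C(1+\mathcal E_p/\varepsilon)$. Therefore $\|\varepsilon\operatorname{grad}\tilde B\|_p\le C(\mathcal E_p+\varepsilon)$.

On the other hand, (3.1) shows that $\tilde B=\kappa+b+r$, where $b$ samples the smooth function $\int\chi(\frac12|U|^2+gH)\,dt$ and $\|r\|_p\le C(\mathcal E_p+\varepsilon)$. We conclude that
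$$
\|\varepsilon\operatorname{grad}\kappa\|_p\le C(\mathcal E_p+\varepsilon). \tag{3.5}
$$

By (3.2), $\kappa=\operatorname{div}s+\mathrm O(\varepsilon)$, where
$$
s_e=\frac12\int\chi\,U(t,x_e)\cdot\sigma_eU(t,x_e)\,dt=\mathrm O(\varepsilon).
$$
Summation by parts gives
$$
\|\kappa\|^2=-\langle s,\operatorname{grad}\kappa\rangle+\mathrm O(\varepsilon)\le C\|\varepsilon\operatorname{grad}\kappa\|_1+C\varepsilon, \tag{3.6}
$$
which proves the case $p=2$.

For $p=\infty$, let $J=\mathcal E_\infty+\varepsilon$. Since $\kappa$ is bounded, we may assume that $J$ is small, and then (2.7) holds automatically. Extend the mesh periodically to the plane, and average $\kappa$ over the cells whose generators lie within distance $R\varepsilon$ of $x_i$. This set has O($R$) boundary edges, so the average is O($R^{-1}+\varepsilon$). By (3.5), the average differs from $\kappa_i$ by O($RJ$). The choice $R=J^{-1/2}$ gives $|\kappa_i|\le CJ^{1/2}$.

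If $q\equiv0$, then $Q=0$, and we may assume that $\mathcal E_2\le1$. The Cauchy–Schwarz inequality gives $\|u\|_1\le C$ and $\|r\|_1\le C(\mathcal E_2+\varepsilon)$ without (2.7). These estimates bound the right side of (3.6). ∎

Spatially uniform flows solve (2.1), with $H$ constant and $U(t)$ rotating at the rate $-f$. Take two such flows whose directions differ by $\pi/4$, and let $\chi\ge0$ have small support. The trace-free parts of the two matrices $\int\chi\,U\otimes U\,dt$ then span the symmetric trace-free matrices. Hence convergence in $\ell^p$ for these two flows forces $\|M-I\|_p\to0$.

When $f=0$, sampled uniform data give $q\equiv0$ for all time. Thus, with no boundedness assumption, *the scheme fails to converge in mean square on the meshes of Remark 3.1.*

### 3.4. An Upper Bound for the Nonlinear Error

The converse requires two stability estimates. In the first, the state $w$ and the dual variables $E'(w)$ are compared with separate approximations. This avoids differentiating $M$.

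**Lemma 3.2.** *Suppose that $\dot w+\mathcal DE'(w)=S$ and $\dot{\bar w}+\mathcal D\bar z=\bar S$. Assume that $w$ satisfies (2.7), that $\bar w=(\bar h,\bar u)$ and $\dot{\bar w}$ are uniformly bounded, and that $2\|\bar u\|_\infty^2\le gh_*-c$. Let $\delta=w-\bar w$ and $r=E'(\bar w)-\bar z$. Then*
$$
\|\delta(t)\|^2\le C\Big(\|\delta(0)\|^2+\sup_{[0,t]}\big(\|r\|^2+\|\dot r\|^2\big)+\int_0^t\big(\|\delta\|^2+\|S-\bar S\|^2\big)\,dt'\Big).
$$

*Proof.* Write $\delta=(\delta h,\delta u)$. Expanding $E$ gives
$$
\mathcal R:=E(w)-E(\bar w)-\langle\bar z,\delta\rangle=\tfrac12\langle\hat h\,\delta u,\delta u\rangle+\langle\widehat{\delta h}\,\bar u,\delta u\rangle+\tfrac g2\|\delta h\|^2+\langle r,\delta\rangle .
$$
By (2.6) and the assumption on $\bar u$,
$$
c\|\delta\|^2-C\|r\|^2\le\mathcal R\le C\big(\|\delta\|^2+\|r\|^2\big).
$$
Since $\mathcal D$ is skew-adjoint and $\dot{\bar z}=E''(\bar w)\dot{\bar w}-\dot r$, we have
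$$
\dot{\mathcal R}=\langle E'(w)-\bar z,\,S-\bar S\rangle+\langle E'(w)-E'(\bar w)-E''(\bar w)\delta,\,\dot{\bar w}\rangle+\langle\dot r,\delta\rangle .
$$
In the first term, $\|E'(w)-\bar z\|\le C\|\delta\|+\|r\|$. The first factor of the second term is $(K(\delta u),\widehat{\delta h}\,\delta u)$, so that term is at most $C\|\delta\|^2$. Integration in time completes the proof. ∎

The second estimate controls the potential vorticity. We assume that
$$
Q=Q^{\rm ens}\ \text{ and }\ \nu>0,\qquad\text{or}\qquad Q=Q^{\rm en}\ \text{ and }\ \nu>C_0\Gamma^2, \tag{3.7}
$$
where $C_0$ depends only on $\theta$ and is fixed in the next proof. We let $\bar w$ denote the samples of $(H,U)$, and we set $\bar F_e=(HU)(\bar x_e)\cdot n_e$.

**Lemma 3.3.** *Assume (2.7) and (3.7). Then $\xi=q-P$ and $m=\mathsf Ah$ satisfy*
$$
\frac d{dt}\langle m\xi,\xi\rangle\le C\big(\|\xi\|^2+\|w-\bar w\|^2+\varepsilon\big).
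$$

*Proof.* Let $G=WF$, and write $Q=\hat qG+J-\nu[q]$. Here $J=0$ for $Q^{\rm ens}$, and $J=\frac12(W(\hat qF)-\hat qWF)$ for $Q^{\rm en}$. By Lemma 2.1 and (2.4),
$$
\dot m=\operatorname{curl}G,\qquad \partial_t(mq)=\operatorname{curl}Q.
$$
Using (2.2) and $\hat\xi[\xi]=\frac12[\xi^2]$, we obtain
$$
\frac12\frac d{dt}\langle m\xi,\xi\rangle=-\sum_ed_eG_e[P]_e\hat\xi_e-\langle m\,\partial_tP,\xi\rangle+\sum_ed_e\big(J_e-\nu[q]_e\big)[\xi]_e . \tag{3.8}
$$

In the first two terms, we replace $G$ by $W\bar F$ and $m$ by $H(x_v)$. This costs at most $C(\|w-\bar w\|+\varepsilon)\|\xi\|$. By (2.3), the first sum becomes
$$
\sum_i\sum_k\gamma_{i,e_k}(\bar F)\,(P_{v_{k+1}}-P_{v_k})\,\hat\xi_{e_k}.
$$
The coefficient of $\hat\xi_{e_k}$ is O($\varepsilon^2$). We may therefore replace $\hat\xi_{e_k}$ by the cell mean $\sum_jR_j\xi_{v_j}$ at a cost of $C\|[\xi]\|$.

If $HU$ is a constant $V$ and $P$ is affine, then (3.1) and Green's theorem give
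$$
\sum_k\gamma_{i,e_k}(P_{v_{k+1}}-P_{v_k})=-\oint_{\partial i}(V\times x)\,dP=A_i\,V\cdot\nabla P .
$$
In general, this sum equals $A_i(HU\cdot\nabla P)(x_i)+\mathrm O(\varepsilon^3)$. Since $\partial_tP+U\cdot\nabla P=0$, the first two terms of (3.8) are together at most
$$
C\big(\|w-\bar w\|+\varepsilon\big)\|\xi\|+C\|[\xi]\| .
$$

We now turn to the last sum in (3.8). The quantity $|J_e|$ is at most a multiple of $\Gamma^2$, depending only on $\theta$, times the sum of $|[q]|$ over the edges of the two cells adjacent to $e$. Also $[q]=[\xi]+\mathrm O(\varepsilon)$. The last sum is thus at most
$$
-(\nu-C_0\Gamma^2)\sum_ed_e[\xi]_e^2+C\|[\xi]\|,
$$
where the term $C_0\Gamma^2$ is absent for $Q^{\rm ens}$. By (3.7), the terms containing $[\xi]$ add up to at most $-c\varepsilon^{-1}\|[\xi]\|^2+C\|[\xi]\|$, which is at most $C\varepsilon$. ∎

**Theorem 3.3.** *Let $w$ be a bounded solution of (2.4) whose initial data differ from the samples of $(H,U)$ by O($\varepsilon^2$). Assume (3.7) and $2\max|U|^2<gh_*$. Then*
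$$
\mathcal E_2+\sup_{0\le t\le T}\|q-P\|\le C\big(\varepsilon^{1/2}+\|M-I\|\big).
$$

*Proof.* Let $\bar z=(\bar B,\bar F)$, where
$$
\bar B_i=\big(\tfrac12|U|^2+gH\big)(x_i)-(PHU)(x_i)\times c_i .
$$
By (2.1), the midpoint rule, and (3.3) with $V=PHU$,
$$
\bar S:=\dot{\bar w}+\mathcal D\bar z=(0,\hat P\,W\bar F)+\mathrm O(\varepsilon).
$$
With $S=(0,Q)$, it follows that $\|S-\bar S\|\le C(\|\xi\|+\|w-\bar w\|+\varepsilon)$. By (3.1),
$$
r=E'(\bar w)-\bar z=\big(\tfrac12U\cdot(M-I)U,\ 0\big)+\mathrm O(\varepsilon),
$$
and this relation can be differentiated in time. Hence $\|r\|+\|\dot r\|\le C(\|M-I\|+\varepsilon)$.

Initially, $\xi=\mathrm O(\varepsilon)$, and $m\ge h_*$ at all times. We add the estimate of Lemma 3.2 to the time integral of the estimate of Lemma 3.3 and apply Gronwall's inequality. ∎

Under the hypotheses of Theorem 3.3, the scheme therefore converges in mean square for all smooth flows if and only if $\|M-I\|\to0$. The two theorems also describe meshes on which $M_i\to I$ except in a vanishing fraction of the cells, where $M_i$ stays away from $I$. On such meshes there is mean square convergence, but uniform convergence fails.

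## 4. Periodic Meshes

We now take $f=0$ and fix a *reference mesh* on $\Omega$. For $\varepsilon=1/N$, we cover $\Omega$ by $N^2$ copies of the reference mesh, each scaled by $\varepsilon$. The subscript 0 marks operators on the reference mesh.

### 4.1. Form of the Limit

We show that the error of Theorem 3.2 survives averaging. Normalize $|\Omega|=1$. On the reference mesh, for $(H,p)\in\mathbb R\times\mathbb R^2$, define
$$
\iota(H,p)=(H,\ p\cdot n),\qquad X=\Big\{(\eta,\operatorname{grad}_0\psi):\ \sum_iA_i\eta_i=0\Big\}.
$$
The adjoint $\iota^*(h,u)=(\sum_iA_ih_i,\ \sum_el_ed_eu_en_e)$ gives the mean depth and the mean velocity. By (3.2), $\iota^*\iota=I$. Since $\operatorname{div}_0(p\cdot n)=0$, we also have $\iota^*X=0$.

A pair $(B,F)$ is orthogonal to $X$ exactly when $B$ is constant and $\operatorname{div}_0F=0$. The critical points of $E$ on $\iota(H,p)+X$ are therefore steady states of the scheme.

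**Lemma 4.1.** *Fix $H_0>0$. For $(H,p)$ in a neighborhood $\mathcal U$ of $(H_0,0)$, the energy $E$ has a critical point $w^0(H,p)$ on $\iota(H,p)+X$ that depends smoothly on $(H,p)$ and satisfies $w^0(H,0)=(H,0)$. The function $\bar E=E(w^0)$ has a positive definite Hessian and satisfies $\bar E'=\iota^*E'(w^0)$. Moreover,*
$$
\bar E(H,p)=\frac g2H^2+\frac12H|p|^2-\frac1{8g}\sum_iA_i\big(p\cdot(M_i-I)p\big)^2+\mathrm O(|p|^5). \tag{4.1}
$$

*Proof.* Let $\beta_i=\frac12p\cdot(M_i-I)p$. For $y=(\eta,u')\in X$, expansion of $E$ gives
$$
E(\iota(H,p)+y)=\frac g2H^2+\frac12H|p|^2+\langle\eta,\beta\rangle+\frac g2\|\eta\|^2+\frac H2\|u'\|^2+\mathrm O\big(|p|\,\|y\|^2+\|y\|^3\big). \tag{4.2}
$$
The implicit function theorem gives a smooth critical point $y=(-\beta/g,0)+\mathrm O(|p|^3)$, and substitution gives (4.1).

The formula for $\bar E'$ holds because $E'(w^0)\perp X$. Differentiating this orthogonality gives $E''(w^0)Dw^0\zeta\perp X$ for all $\zeta\in\mathbb R^3$. Since $Dw^0\zeta\in\iota\zeta+X$, we obtain
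$$
\zeta\cdot\bar E''\zeta=\langle Dw^0\zeta,\,E''(w^0)Dw^0\zeta\rangle>0\qquad(\zeta\neq0),
$$
provided that $\mathcal U$ is small enough for $E''(w^0)$ to be positive definite. ∎

We set $h_*=H_0/2$ and shrink $\mathcal U$ so that $w^0=(h^0,u^0)$ satisfies $h^0>h_*$ and $2\|u^0\|_\infty^2<gh_*$. The *modified shallow water equations* for potential flow are
$$
\partial_tH+\nabla\cdot\partial_p\bar E(H,\nabla\Phi)=0,\qquad \partial_t\Phi+\partial_H\bar E(H,\nabla\Phi)=0. \tag{4.3}
$$
As a first order system for $(H,\nabla\Phi)$, they are symmetrized by $\bar E''$. Hence smooth data with values in $\mathcal U$ give a smooth solution for a short time. The linearization about a smooth solution, with smooth sources, is solvable for as long as that solution exists [15].

**Theorem 4.1.** *Let $(H,\Phi)$ be a smooth solution of (4.3) on $[0,T]\times\Omega$ with $(H,\nabla\Phi)\in\mathcal U$. For either flux, any $\nu\ge0$, and all small $\varepsilon$, the scheme (2.4) has a solution on $[0,T]$ with*
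$$
\sup_{0\le t\le T}\|w-w^0(H,\nabla\Phi)\|_\infty\le C\varepsilon .
$$
*In particular, its mean depth and mean velocity over each copy of the reference mesh converge uniformly to $(H,\nabla\Phi)$.*

*Proof.* If $u=\operatorname{grad}\phi$, then $q=0$ and $Q=0$. It therefore suffices to solve
$$
\dot h+\operatorname{div}F=0,\qquad\dot\phi+B=0. \tag{4.4}
$$
We first construct an approximate solution
$$
\bar h_i=\sum_{k=0}^2\varepsilon^k(H^k+\eta^k_i)(t,x_i),\qquad\bar\phi_i=\sum_{k=0}^2\varepsilon^k(\Phi^k+\varepsilon\psi_i^k)(t,x_i).
$$
Here $H^k$ and $\Phi^k$ are smooth scalar functions. The functions $\eta^k$ and $\psi^k$ are smooth and take values in the mean zero cell functions on the reference mesh. Let
$$
\bar w=(\bar h,\operatorname{grad}\bar\phi),\qquad \zeta^k=(H^k,\nabla\Phi^k),\qquad y^k=(\eta^k,\operatorname{grad}_0\psi^k)\in X.
$$

We expand cell quantities about $x_i$ and edge quantities about $x_e$. This gives $E'(\bar w)\sim\sum_k\varepsilon^kz^k$ with $z^k=(B^k,F^k)$, where
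$$
z^0=E'(\iota\zeta^0+y^0),\qquad z^k=E''(\iota\zeta^0+y^0)(\iota\zeta^k+y^k)+\cdots\quad(k=1,2).
$$
Here and below, the dots stand for smooth terms determined by the unknowns of index less than $k$. They vanish when $k=0$.

Since $x_e-x_i=\pm d_en_e/2$, the divergence of an edge function $F_e(x_e)$ that is smooth in its argument has the expansion
$$
(\operatorname{div}F)_i=\varepsilon^{-1}(\operatorname{div}_0F)_i+\frac1{2A_i}\sum_{e\in i}l_ed_e\,n_e\cdot\nabla F_e+\mathrm O(\varepsilon).
$$
At step $k$ we impose the three equations
$$
\partial_t\Phi^k+B^k=\cdots,\qquad \operatorname{div}_0F^k=\cdots,\qquad \partial_tH^k+\nabla\cdot\sum_el_ed_eF_e^kn_e=\cdots. \tag{4.5}
$$
The first is the term of order $\varepsilon^k$ in the equation for $\phi$. The second is the term of order $\varepsilon^{k-1}$ in the equation for $h$. The third is the mean, over the reference mesh, of the term of order $\varepsilon^k$ in the equation for $h$.

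For $k=0$, all three equations hold with $(H^0,\Phi^0)=(H,\Phi)$ and $\iota\zeta^0+y^0=w^0(H,\nabla\Phi)$, by Lemma 4.1 and (4.3).

For $k\ge1$, the right side of the second equation has mean zero, by the third equation at step $k-1$. The second equation and the mean zero part of the first then prescribe $\langle z^k,y\rangle$ for all $y\in X$. Since $E''(w^0)$ is positive definite, they determine $y^k$ in terms of $\zeta^k$, and
$$
\iota\zeta^k+y^k=Dw^0\zeta^k+\cdots,\qquad\iota^*z^k=\bar E''\zeta^k+\cdots .
$$
The third equation and the mean of the first now form the linearization of (4.3) with a known smooth source. We solve this system with zero initial data.

After step 2, the residuals in (4.4) are O($\varepsilon^2$) and O($\varepsilon^3$), respectively. Thus
$$
\dot{\bar w}+\mathcal DE'(\bar w)=\mathrm O(\varepsilon^2),\qquad \bar w=w^0(H,\nabla\Phi)+\mathrm O(\varepsilon),\qquad\dot{\bar w}=\mathrm O(1).
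$$
Let $(h,\phi)$ solve (4.4) with the initial data of $(\bar h,\bar\phi)$, and let $w=(h,\operatorname{grad}\phi)$. As long as $\|w-\bar w\|_\infty$ is below a small fixed constant, Lemma 3.2 applies with $r=0$, and Gronwall's inequality gives $\|w-\bar w\|\le C\varepsilon^2$. All weights are at least $c\varepsilon^2$, so $\|w-\bar w\|_\infty\le C\varepsilon$. For small $\varepsilon$, continuity extends the solution and the estimate to $[0,T]$. ∎

If $M\equiv I$, then $w^0=\iota(H,p)$, and (4.3) is the potential form of (2.1). In that case the theorem gives first order uniform convergence to the correct solution.

If $M\not\equiv I$, then $\Pi(p)=\sum_iA_i(p\cdot(M_i-I)p)^2$ is positive at some wave vector $k$ of the torus. Take the data $H=H_0$ and $\Phi=b\cos(k\cdot x)$. By (4.1), the initial values of $\partial_tH$ given by (4.3) and by (2.1) differ by
$$
-\frac{3b^3}{2g}\,\Pi(k)\sin^2(k\cdot x)\cos(k\cdot x)+\mathrm O(b^4).
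$$
For small $b\neq0$, the averages in Theorem 4.1 thus converge to a limit that does not solve the shallow water equations.

**Remark 4.1.** The data in Theorem 4.1 contain the oscillation $w^0$, but sampled data also give a wrong average. Start from the uniform flow $\iota(H_0,p)$ with $p$ small. The solution is $\iota(H_0,p)+y(t/\varepsilon)$ with $y=(\eta,u')\in X$. Conservation of $E$ and (4.2) give $y=\mathrm O(|p|^2)$ for all time. By (2.4), the average of $\operatorname{grad}_0B$ over $[0,T]$ is O($\varepsilon$), so the average of $\eta$ is $-\beta/g+\mathrm O(|p|^3+\varepsilon)$. The mass transport along $p$ is
$$
\langle F,p\cdot n\rangle=H_0|p|^2+2\langle\eta,\beta\rangle+\mathrm O(|p|^5).
$$
Its time average falls short of the exact value $H_0|p|^2$ by $\Pi(p)/(2g)+\mathrm O(|p|^5+\varepsilon)$.

### 4.2. Instability of the Energy-Conserving Scheme

We finally show that $M\equiv I$ is not sufficient when the diffusion in (3.7) is removed. Place generators on horizontal rows with unit spacing, and shift alternate rows by $1/2$. Let the distances between consecutive rows, going upward, repeat the values $a_1,a_2,a_3$. We assume that these are distinct and greater than $1/2$, so that all triangles are acute. The reference mesh consists of six rows of six generators. If each $a_j$ is close to $\sqrt3/2$, this mesh is close to the regular hexagonal one.

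The triangles in one strip are congruent. In each cell, $[\rho^2]$ is therefore nonzero only on the two vertical Voronoi edges, and their contributions to (3.2) cancel. Hence $M\equiv I$, and the uniform flow with depth $H_0$ and velocity $U=(0,V)$ is an exact steady state of (2.4).

Take $Q=Q^{\rm en}$ and $\nu=0$. By Lemma 2.1, the vorticity $\xi$ of a linearized perturbation on the reference mesh satisfies
$$
\dot\xi=L\xi:=\tfrac12\operatorname{curl}_0\big(\hat\xi\,WU+W(\hat\xi U)\big)=\tfrac12\operatorname{curl}_0(\hat\xi\,WU)-\tfrac12\mathsf A\operatorname{div}_0(\hat\xi U). \tag{4.6}
$$

**Lemma 4.2.** *The operator $L$ has trace*
$$
\operatorname{tr}L=\frac{3V}{16}\,\frac{(a_1-a_2)(a_2-a_3)(a_3-a_1)}{(a_1a_2a_3)^2}.
$$

*Proof.* The first term on the right of (4.6) has diagonal entries $\frac14(\operatorname{curl}_0WU)_v$, which vanish by Lemma 2.1. The second term gives
$$
\operatorname{tr}L=-\frac14\sum_i\Theta_i,\qquad\Theta_i=\frac1{A_i}\sum_k\frac{A_{iv_k}}{A_{v_k}}(\varphi_{k-1}+\varphi_k),
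$$
where $\varphi_k$ are the outward fluxes of $U$.

Consider a cell with a strip of height $a$ above its generator and a strip of height $b$ below. Its area is $(a+b)/2$, and each of the three triangles above has area $a/2$. At the top corner, the kite has area $\alpha=(a^2+\frac14)/(8a)$, and $\varphi_{k-1}+\varphi_k=V$. At each of the two adjacent corners, the kite has area $a/4-\alpha/2$, and $\varphi_{k-1}+\varphi_k=V/2$. The three upper corners thus contribute
$$
\frac V{A_i}\Big(\frac12+\frac\alpha a\Big)=\frac V{A_i}\Big(\frac58+\frac1{32a^2}\Big).
$$
The lower corners contribute the negative of this expression, with $b$ in place of $a$. Hence $\Theta_i=V(b-a)/(16a^2b^2)$.

Each of the pairs $(b,a)=(a_1,a_2),(a_2,a_3),(a_3,a_1)$ occurs in twelve cells. The result follows from the identity
$$
(a_1-a_2)a_3^2+(a_2-a_3)a_1^2+(a_3-a_1)a_2^2=-(a_1-a_2)(a_2-a_3)(a_3-a_1).\qquad∎
$$

**Theorem 4.2.** *On these meshes, let $Q=Q^{\rm en}$ and $\nu=0$. Let $\bar w$ be a uniform flow with any depth $H_0>0$ and any velocity $(0,V)$ such that $V(a_1-a_2)(a_2-a_3)(a_3-a_1)>0$. There are $c,C>0$ such that, for every $T>0$ and every $\varepsilon=1/N$, the scheme has a bounded solution on $[0,T]$ with*
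$$
\|w(0)-\bar w\|_\infty\le Ce^{-cT/\varepsilon}\qquad\text{and}\qquad\|w(T)-\bar w\|\ge c .
$$

*Proof.* By Lemma 4.2, $L$ has an eigenvalue $\lambda$ with positive real part. By (4.6), its eigenvector $\xi=L\xi/\lambda$ lies in the range of $\operatorname{curl}_0$.

Let $\mathcal J$ be the Jacobian of the scheme at $\bar w$ on the reference mesh. The map $(h,u)\mapsto\operatorname{curl}_0u$ intertwines $\mathcal J$ with $L$. The restriction of $L$ to the range of this map is thus a quotient of $\mathcal J$, and $\lambda$ is an eigenvalue of $\mathcal J$.

If the Jacobian at an equilibrium of a smooth differential equation has an eigenvalue with positive real part, then some nonconstant solution tends to the equilibrium exponentially in backward time. This is part of the unstable manifold theorem [16, Chapter IX]. We thus obtain a solution $w_*(s)$, $s\le0$, on the reference mesh with
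$$
w_*(0)\ne\bar w,\qquad\|w_*(s)-\bar w\|_\infty\le Ce^{cs}.
$$
After a shift in $s$, we may assume that its depth is at least $H_0/2$.

Since $f=0$, scaling the mesh by $\varepsilon$ multiplies every spatial term of (2.4) by $1/\varepsilon$. Hence $w(t)=w_*((t-T)/\varepsilon)$, repeated on each copy of the reference mesh, solves the scheme. Its error at time $T$ is $\|w_*(0)-\bar w\|$, which does not depend on $\varepsilon$. ∎

The unstable eigenvalue persists for small $\nu>0$. The lower bound on $\nu$ for $Q^{\rm en}$ in (3.7) therefore cannot be replaced by $\nu>0$.

**Remark 4.2.** Our results concern continuous time and a flat torus. We have not treated time stepping or the sphere. Theorems 3.1, 4.1, and 4.2, and the counterexample following Theorem 3.2, make no assumption on the discrete solution. In Theorem 3.3, the bounds (2.7) are a hypothesis that we have not derived from the initial data, and we do not claim that the rate $\varepsilon^{1/2}$ is sharp.
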